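\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Cz}{\mathbb C}
\newcommand{\Nz}{\mathbb N}
\newcommand{\Rz}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\kk}{kk^{\mathrm{alg}}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Algebraic $K$-theory and smooth compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

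Cuntz's bivariant theory $\kk$ \cite{Cu2} applies to all locally convex algebras, from algebras of smooth functions or differential operators to algebras given only by generators and relations. It is the universal theory that is diffotopy invariant, half-exact and stable under the algebra $\cK$ of rapidly decreasing matrices. These properties reduce many computations to the coefficient ring $\kk_*(\Cz,\Cz)$. However, neither this ring nor a description of $\kk_0(\Cz,A)$ by idempotents was obtained in \cite{Cu2}. Both are known for the variant built from submultiplicative seminorms, see \cite{Cu1} and \cite{Ph}.

Cuntz and Thom \cite{CT} solved the two problems for the further stabilized theory $kk^{\cJ}(A,B)=\kk(A,B\hot\cJ)$. Here $\cJ$ is a harmonic Banach ideal, that is, a multiplicative one containing $\diag(1/n)$. They proved that every split-exact, $M_2$-stable and weakly $\cJ$-stable functor is diffotopy invariant \cite[4.2.1]{CT}, and they deduced \cite[6.2.1]{CT} that
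\begin{equation}\label{eqCT}
kk_0^{\cJ}(\Cz,A)=K_0(A\hot\cJ).
\end{equation}
Corti\~nas and Thom \cite{CoT} extended \eqref{eqCT} to all Fr\'echet operator ideals, the smallest of which is the trace class $\cL_1$. They extended the invariance theorem to these ideals under an additional nilinvariance hypothesis on the functor. Versions for algebras of sparse matrices are due to Abadie and Corti\~nas \cite{AC}.

The case of $\cK$ itself has stayed open. A possible route to the coefficient ring through \cite{Ta} is mentioned in \cite{CT}, whose authors could not verify that work; we make no use of it. Recently Datta and Mukherjee \cite{DM} showed that a bornological version of the theory corepresents the diffeotopy $K$-theory of the stabilized algebra. They note that for $\cK$ the coefficients are still not explicit, and that it is unknown whether $K_0(\,\cdot\,\hot\cK)$ is diffotopy invariant.

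We settle these questions for locally convex algebras. Our main result, Theorem \ref{main}, is that for every locally convex algebra $A$
$$\kk_0(\Cz,A)\;\cong\;\varinjlim_r K_0(\Sigma^{2r}A\hot\cK),$$
where the limit is taken over multiplication by the Bott element. In particular
$$\kk_*(\Cz,\Cz)=\Zz[u,u^{-1}],$$
with no operator ideal involved. If $A$ is a Fr\'echet algebra, not necessarily with submultiplicative seminorms, the limit can be dropped. In that case \eqref{eqCT} holds for $\cK$, and Schatten ideals add nothing (Theorem \ref{frechet}):
\begin{equation}\label{eqF}
K_0(A\hot\cK)\cong\kk_0(\Cz,A)\cong K_0(A\hot\cL_p),\qquad 1\le p<\infty .
\end{equation}
For general locally convex algebras both isomorphisms in \eqref{eqF} fail, and no fixed stage of the limit suffices (Corollary \ref{sharp}).

We also find the exact range of the invariance theorem among weighted matrix algebras. Let $\cK_w$ be the Banach algebra of matrices with $\sum w_iw_l|a_{il}|<\infty$. Tensoring with $\cK_w$ identifies diffotopic maps under all split-exact and $M_2$-stable functors if and only if $w$ grows at most polynomially (Theorem \ref{inv}). Hence \cite[4.2.1]{CT} holds for every Banach ideal, with neither harmonicity nor nilinvariance, while its analogue for $\cK$ is false.

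The proof of Theorem \ref{main} is short and needs no invariance theorem. It rests on the observation that the Bott element annihilates $K_0$ of every contractible algebra. The definitions of homotopy and diffeotopy $K$-theory as limits of negative $K$-groups (see \cite{Co}) use the same mechanism, but our limit consists of groups that can be computed for $A=\Cz$. Inverting a Bott element is also a familiar way to obtain topological $K$-theory of varieties, see \cite{FW}. For Theorem \ref{inv} we show that split-exact, $M_2$-stable functors are automatically nilinvariant after a very small stabilization. We then use the dyadic swindle by which Higson's theorem is proved in \cite{CMR} and \cite{AC}. The same nilinvariance provides the factors of an infinite product, of Weierstrass type, which handles the Fr\'echet case. The last section shows that a growth condition restricts the Chern classes of holomorphic families of idempotents, an idea in the spirit of \cite{CG}.

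\section{Stabilizations and bivariant $K$-theory}

\subsection{Definitions}\label{defs}

We follow the conventions of \cite{CT}. Locally convex algebras are complete, with jointly continuous multiplication, and $\hot$ is the completed projective tensor product. A Fr\'echet algebra is a metrizable locally convex algebra. Extensions have continuous linear sections, so they are preserved by $\hot$. We write $A^+=A\oplus\Cz$ for the unitization.

The algebra $A[0,1]$ consists of the smooth $A$-valued functions whose derivatives vanish at the endpoints. It contains the contractible algebra $A(0,1]$ and the suspension $\Sigma A=A(0,1)=\Sigma\hot A$. We fix an increasing homeomorphism $\rho$ of $[0,1]$ belonging to $\Cz[0,1]$.

Algebras of countable dimension carry the fine topology. If $V$ is such an algebra and $W$ has a continuous norm, then $V\hot W$ is the algebraic tensor product. Indeed, the coefficients $x_i\in W$ of an element satisfy $\sum c_i\|x_i\|<\infty$ for every positive sequence $(c_i)$, so almost all of them vanish. We put $\Omega=t(t-1)\Cz[t]$.

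Let $\Nz=\{1,2,\dots\}$ and $H=\ell^2(\Nz)$, with basis $(\ve_i)$. Let $e$ be the projection onto $\Cz\ve_1$. Every map of the form $a\mapsto a\otimes e$ is denoted by $j$. We define isometries by $S_0\ve_i=\ve_{2i}$ and $S_1\ve_i=\ve_{2i+1}$, so that $e+S_0S_0^*+S_1S_1^*=1$.

A \emph{weight} is a nondecreasing sequence $w_i\geq 1$. The Banach algebra $\cK_w$ consists of the matrices with $\sum_{i,l}w_iw_l|a_{il}|<\infty$. For $w_i=i^k$ we write $\cK_k$. The smooth compact operators form the Fr\'echet algebra $\cK=\bigcap_k\cK_k$. A \emph{Banach ideal} is a proper nonzero ideal $\cJ\subset\cB(H)$ with a complete norm satisfying $\|axb\|_\cJ\le\|a\|\|x\|_\cJ\|b\|$. All matrix units have the same norm in $\cJ$, so $\cK_0\subset\cJ$ continuously.

Enumerating the pairs $(i,l)$ by increasing $il^2$ gives a bijection $\nu:\Nz^2\to\Nz$ with $\nu(1,1)=1$ and
$$il\le\nu(i,l)\le 2il^2 .$$
The resulting unitary $H\otimes H\cong H$ induces continuous homomorphisms
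\begin{equation}\label{mu}
\cK\hot\cK\xrightarrow{\ \cong\ }\cK,\qquad \cK_k\hot\cK_{2k}\to\cK_k,\qquad \cJ\hot\cK_0\to\cJ ,
\end{equation}
all denoted by $\mu$. We have $\mu(e\otimes e)=e$ and $\mu\circ j=\Ad V$, where $V\ve_i=\ve_{\nu(i,1)}$. The operators $V,S_0,S_1$ and their adjoints are continuous multipliers of $\cK$, $\cK_k$ and $\cJ$.

\subsection{$M_2$-stable and split-exact functors}

Functors go from locally convex algebras to abelian groups. A functor $E$ is \emph{split-exact} if it takes extensions with a homomorphic section to short exact sequences. It is \emph{half-exact} if it takes every extension to a sequence exact in the middle, and \emph{diffotopy invariant} if $E(\ev_0)=E(\ev_1)$ on $E(A[0,1])$. It is \emph{$D$-stable} if $E(j):E(A)\to E(A\hot D)$ is always bijective, and \emph{weakly $D$-stable} if this map has a natural left inverse.

\begin{lemma}\label{basic}
Let $E$ be split-exact and $M_2$-stable.
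\begin{itemize}
\item[(a)] $E$ is additive on orthogonal homomorphisms.
\item[(b)] If $V,W$ are continuous multipliers of $A$ with $WV=1$, then $a\mapsto VaW$ induces the identity of $E(A)$.
\item[(c)] $E(N)=0$ if $N^2=0$.
\item[(d)] The functor $E(\,\cdot\,\hot\cK_k)$ is weakly $\cK_{2k}$-stable, and $E(\,\cdot\,\hot\cJ)$ is weakly $\cK_0$-stable. Both of them, and $E(\,\cdot\,\hot\cK)$, are $\cK$-stable.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is \cite[3.1.2]{CT}. The two diagonal embeddings $A\to M_2A$ induce the same isomorphism \cite[3.2.3]{CT}. The endomorphism $x\mapsto(V\oplus1)x(W\oplus1)$ of $M_2A$ fixes the second corner, which gives (b). If $N^2=0$, then $M_2N$ is a direct sum of four copies of the algebra $N$. The first summand accounts for all of $E(M_2N)$, which gives (c). Applying (b) to $\mu\circ j$ proves the weak stability in (d) and the $\cK$-stability of $E(\,\cdot\,\hot\cK)$. Finally, each of the first two functors $E'$ in (d) is a natural retract of the $\cK$-stable functor $E'(\,\cdot\,\hot\cK)$.
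\end{proof}

Algebraic $K_0$ is split-exact, half-exact and $M_2$-stable. It commutes with directed unions, is invariant under surjections with nilpotent kernel, and has external products $K_0(C)\times K_0(A)\to K_0(C\hot A)$. For an ideal $I$ of a unital ring $R$ there is an exact sequence
$$K_1(R)\to K_1(R/I)\xrightarrow{\ \partial\ }K_0(I)\to K_0(R)\to K_0(R/I).$$
Since elementary matrices lift, $\partial[v]=0$ means that $v\oplus1\oplus\dots\oplus1$ lifts to an invertible matrix over $R$. All of this can be found in \cite{Co}. We also use that a dense Fr\'echet subalgebra of a Banach algebra, closed under holomorphic functional calculus, has the same $K_0$.

\subsection{Bivariant $kk$-theory}

We need the following facts from \cite{Cu2}, see also \cite[2.3.1]{CT} and \cite[Section 5]{CoT}. Products are written as compositions.
\begin{itemize}
\item[(K1)] The groups $\kk_0(A,B)$ are the morphism groups of an additive category, to which each functor $\,\cdot\,\hot D$ extends. The theory $\kk_*$ is $2$-periodic. In each variable it is diffotopy invariant, $M_2$-stable and $\cK$-stable, and it has long exact sequences for extensions.
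\item[(K2)] In the reduced smooth Toeplitz extension $0\to\cK\to\cT_0\xrightarrow{\pi}\Sigma\to0$, the algebra $\cT_0$ is isomorphic to $0$ in $\kk$.
\item[(K3)] Every diffotopy invariant, half-exact and $\cK$-stable functor extends uniquely to a functor on the category $\kk_0$.
\end{itemize}
We call the functors in (K3) \emph{admissible}. Their extensions preserve finite direct sums and are therefore additive.

\begin{lemma}\label{nat}
A natural transformation $\vartheta:F\to G$ of admissible functors commutes with the action of $\kk_0$.
\end{lemma}

\begin{proof}
Conjugate the extension of $F\oplus G$ by the natural automorphism $(x,y)\mapsto(x,y+\vartheta x)$. The result is again an extension of $F\oplus G$, so by uniqueness it is unchanged.
\end{proof}

An idempotent in $M_n(A^+)$ is a homomorphism $\Cz\to M_n(A^+)$. In this way we obtain a natural map
$$\kappa:K_0(A)\to\kk_0(\Cz,A),\qquad\kappa[1]=1_{\Cz}.$$
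For the same reason, a natural transformation from $K_0$ to a split-exact, $M_2$-stable functor is determined by its value on $[1]\in K_0(\Cz)$. Applied to the variable $c$, this principle gives
\begin{equation}\label{mult}
\kappa(c\times x)=(\kappa(c)\otimes1_A)\circ\kappa(x),\qquad c\in K_0(C),\ x\in K_0(A).
\end{equation}

\section{Determination of $\kk(\Cz,A)$}

\subsection{The Bott element}

Let $\beta$ be a generator of $K_0(\Sigma^2)=K^0(\Rz^2)=\Zz$.

\begin{lemma}\label{bott}
\begin{itemize}
\item[(a)] The element $\kappa(\beta)\in\kk_0(\Cz,\Sigma^2)$ is invertible.
\item[(b)] If $B$ is contractible, then $\beta\times x=0$ for all $x\in K_0(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Z=\{(x,f)\in\cT_0\oplus\Sigma(0,1]:\pi(x)=f(1)\}$. There are extensions
$$0\to\cK\to Z\to\Sigma(0,1]\to0,\qquad0\to\Sigma^2\to Z\to\cT_0\to0 ,$$
whose quotients vanish in $\kk$. So all arrows in $\Cz\to\cK\to Z\leftarrow\Sigma^2$ are invertible in $\kk$. The same reasoning applies to the $K$-theory of the $C^*$-completions, in which the four algebras are closed under holomorphic functional calculus. The arrows are therefore also bijective on $K_0$, and $[1]$ and $\pm\beta$ have the same image in $K_0(Z)$. Now apply $\kappa$.

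(b) A contraction of $B$ splits the extension $0\to\Sigma B\to B(0,1]\to B\to0$. Tensoring with $\Sigma$, we see that
$$K_0(\Sigma\hot\Sigma\hot B)\to K_0(\Sigma\hot\Cz(0,1]\hot B)$$
is injective. It sends $\beta\times x$ to $\beta'\times x$, where $\beta'$ lies in $K_0(\Sigma\hot\Cz(0,1])$. This group is $K^0(\Rz\times(0,1])=0$.
\end{proof}

\subsection{Main theorem}

For a locally convex algebra $A$ put
$$F(A)=\varinjlim\Big(K_0(A\hot\cK)\xrightarrow{\beta\times}K_0(\Sigma^2A\hot\cK)\xrightarrow{\beta\times}K_0(\Sigma^4A\hot\cK)\to\cdots\Big).$$
The invertible elements $j$ and $\kappa(\beta)$ identify $\kk_0(\Cz,\Sigma^{2r}A\hot\cK)$ with $\kk_0(\Cz,A)$. By \eqref{mult}, the maps $\kappa$ then combine to a natural map $\Theta:F(A)\to\kk_0(\Cz,A)$.

\begin{theorem}\label{main}
For every locally convex algebra $A$, the map
$$\Theta:\varinjlim_rK_0(\Sigma^{2r}A\hot\cK)\to\kk_0(\Cz,A)$$
is an isomorphism.
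\end{theorem}

\begin{corollary}\label{coeff}
We have $\kk_*(\Cz,\Cz)=\Zz[u,u^{-1}]$ with $u$ of degree $2$. More generally, $\kk_*(\Cz,A)$ is the topological $K$-theory of $A$ for every Banach algebra $A$.
\end{corollary}

\begin{proof}
The algebra $\Sigma^nA\hot\cK$ is dense and closed under holomorphic functional calculus in $C_0((0,1)^n,A\hot\cK_0)$. Its $K_0$ is thus $K_n^{\rm top}(A)$, and the maps $\beta\times$ are the periodicity isomorphisms. Apply the theorem to $A$ and $\Sigma A$. For $A=\Cz$ the groups are $\Zz$ and $0$, and $\kappa(\beta)$ gives an invertible element of degree $\pm2$.
\end{proof}

For example, the Weyl algebra $W$ is isomorphic to $\Cz$ in $\kk$ by \cite{Cu2}. So $\kk_0(\Cz,W)=\Zz$ and $\kk_1(\Cz,W)=0$.

\begin{corollary}\label{const}
Suppose that $K_0(\,\cdot\,\hot D)$ is diffotopy invariant and $\cK$-stable. Then for every $A$ the maps
$$\beta\times:K_0(A\hot D)\to K_0(\Sigma^2A\hot D),\qquad\kappa:K_0(A\hot D)\to\kk_0(\Cz,A\hot D)$$
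are bijective.
\end{corollary}

\begin{proof}
The functor $G=K_0(\,\cdot\,\hot A\hot D)$ is admissible. For $x\in G(\Cz)$ we have $c\times x=G(\kappa(c))x$, since both sides are natural in $c$ and agree for $c=[1]$. So $\beta\times$ is bijective by Lemma \ref{bott}(a), and $F(A\hot D)=K_0(A\hot D)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}
The functor $F$ is half-exact, split-exact and $M_2$-stable because $K_0$ is, and it is $\cK$-stable by Lemma \ref{basic}(d). By Lemma \ref{bott}(b) it vanishes on contractible algebras. The split extension $0\to A(0,1]\to A[0,1]\to A\to0$ then shows that $F$ is diffotopy invariant. Thus $F$ is admissible.

Let $\iota:K_0(A)\to F(A)$ be induced by $j$, so that $\Theta\iota=\kappa$. Using (K3), define
$$\gamma:\kk_0(\Cz,A)\to F(A),\qquad\gamma(h)=F(h)(\iota[1]).$$
By Lemma \ref{nat}, $\Theta\gamma(h)=h\circ\Theta\iota[1]=h$. Hence $\Theta$ is surjective.

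The natural transformations $\gamma\kappa$ and $\iota$ agree on $[1]$, so they are equal. Let $D=\Sigma^{2r}A\hot\cK$, and let $x\in K_0(D)$ represent an element of the kernel of $\Theta$. Then $\kappa(x)=0$, and so $\iota(x)=\gamma\kappa(x)=0$ in $F(D)$. This means that for some $s$ the class $\beta^s\times x$ dies in $K_0(\Sigma^{2s}D\hot\cK)$. Since $D$ already has a factor $\cK$, Lemma \ref{basic}(d) gives $\beta^s\times x=0$. Thus $x$ represents $0$ in $F(A)$.
\end{proof}

\section{Diffotopy invariance for weighted matrix algebras}

In this section $E$ denotes a split-exact and $M_2$-stable functor.

\subsection{Sums of square-zero operators}

Let $Q_n$, $n\geq0$, be the projection onto the span of the $\ve_i$ with $2^n\le i<2^{n+1}$. Then $Q_0=e$ and $S_hQ_n=Q_{n+1}S_h$ for $h=0,1$. For $s\geq0$ let $\Psi_s$ be the algebra of all $a\in\cB(H)$ such that $\|Q_na\|=O(2^{-sn})$ and such that $Q_naQ_m=0$ whenever $|n-m|$ exceeds a constant depending on $a$. We give $\Psi_s$ no topology. Clearly $\Psi_s\Psi_t\subset\Psi_{s+t}$. Since $Q_na$ has $O(4^n)$ nonzero entries, $\Psi_s\subset\cK_k$ for $s>2k+2$.

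The next lemma adapts the commutator constructions that go back to \cite{PT}.

\begin{lemma}\label{sqz}
There are idempotents $f_1,\dots,f_9\in\Psi_0$ such that the space $V_s=\sum_if_i\Psi_s(1-f_i)$ satisfies $\Psi_s=V_s$ for $0<s<1$ and $\Psi_s=V_s+\Cz e$ for $s>1$.
\end{lemma}

\begin{proof}
Let $p=\sum_nQ_{2n}$. Then $1+S_h$ is the sum of the idempotents $p+S_h(1-p)$ and $(1-p)+S_hp$. Take for the $f_i$ these four idempotents, their complements, and $e$. The identity $[f,x]=fx(1-f)-(1-f)xf$ shows that $[S_h,\Psi_s]\subset V_s$. Put
$$\tau(c)=S_0^*cS_0+S_1^*cS_1,\qquad\sigma(c)=\tfrac12(S_0cS_0^*+S_1cS_1^*).$$
Then $\tau\sigma$ is the identity, and for $c\in\Psi_s$
$$c-\tau(c)=ece+ec(1-e)+\sum_{h=0,1}[S_h,S_h^*c]\;\in\;ece+V_s .$$
Both maps preserve the band width, and
$$\|Q_n\tau^r(a)\|\le2^r\|Q_{n+r}a\|,\qquad\|Q_n\sigma^r(a)\|\le2^{-r}\|Q_{n-r}a\|,$$
where $Q_m=0$ for $m<0$. Given $a\in\Psi_s$, we can therefore solve $c-\tau(c)=a$ in $\Psi_s$. For $s>1$ take $c=\sum_{r\geq0}\tau^r(a)$. For $s<1$ take $c=-\sum_{r\geq1}\sigma^r(a)$; in this case $ece=0$.
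\end{proof}

\begin{lemma}\label{G}
For every $k$ there are algebras $G_0\subset G$ of countable dimension with the following properties.
\begin{itemize}
\item[(a)] $e\in G_0\subset\cK_k$.
\item[(b)] $e$ is a finite sum of square-zero elements of $G$.
\item[(c)] $E(A\hot G_0)\to E(A\hot G)$ is bijective for all $A$ and $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s>0$ and $s\neq1$. Every subspace between $\Psi_{2s}$ and $\Psi_s$ is an ideal of $\Psi_s$. Since $e\in\Psi_{2s}$, we get from $\Psi_{2s}$ to $\Psi_s$ by adding the nine square-zero subspaces $f_i\Psi_s(1-f_i)$ one at a time. Do this for $s=\frac23,\frac43,\frac83,\dots$, stopping when $2s>2k+2$. We obtain a chain of algebras
$$D_0\subset D_1\subset\dots\subset D_m=\Psi_{2/3},\qquad e\in D_0\subset\cK_k,$$
in which $D_{i-1}$ is an ideal of $D_i$ and $D_i=D_{i-1}\oplus W_i$ for a subspace $W_i$ with $W_i^2=0$.

By Lemma \ref{sqz}, $e$ is a sum of nine square-zero elements of $D_m$. Let $G$ be the smallest subalgebra that contains them and is stable under the projections of the decomposition $D_m=D_0\oplus W_1\oplus\dots\oplus W_m$. It has countable dimension. With $G_i=G\cap D_i$ we have $G_i=G_{i-1}\oplus(G\cap W_i)$. In the fine topologies this is a split extension with square-zero quotient, and it remains one after tensoring with $A$. Lemma \ref{basic}(c) gives (c).
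\end{proof}

\subsection{Nilpotent quotients}

\begin{proposition}\label{nil}
Let $I'=I_m\subset\dots\subset I_0=I$ be locally convex algebras such that each $0\to I_{i+1}\to I_i\to I_i/I_{i+1}\to0$ is an extension with square-zero quotient. Let $\alpha:I'\to I$ be the inclusion. For every $k$ there is a homomorphism $\lambda:E(I)\to E(I'\hot\cK_k)$ with
$$\lambda\circ E(\alpha)=E(j),\qquad E(\alpha\otimes1)\circ\lambda=E(j).$$
\end{proposition}

\begin{proof}
First let $m=1$, and write $I=I'\oplus V$ as locally convex spaces. Take $G$ from Lemma \ref{G} and choose linearly independent square-zero elements $n_1,\dots,n_r\in G$ whose span contains $e$. The closed subspaces
$$Y_i=(I'\hot G)\oplus(V\otimes n_1)\oplus\dots\oplus(V\otimes n_i)$$
of $I\hot G$ contain all products, so they are ideals. Each $V\otimes n_i$ is a square-zero subalgebra, so $Y_{i-1}\subset Y_i$ is a split extension with square-zero quotient. Therefore
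$$E(I'\hot G_0)\cong E(Y_0)\cong\dots\cong E(Y_r).$$
Now $j$ maps $I$ into $Y_r$. Let $\lambda$ be the composition
$$E(I)\to E(Y_r)\cong E(I'\hot G_0)\to E(I'\hot\cK_k).$$
The first identity is immediate. The second holds already in $E(I\hot G_0)$, as one sees by composing with the isomorphism to $E(I\hot G)$.

For general $m$, apply this case $m$ times, first with $\cK_k$ and then with further factors $\cK_{2k}$. Finally remove the extra factors with the map $\mu$ of \eqref{mu}.
\end{proof}

\subsection{The invariance theorem}

\begin{theorem}\label{inv}
For a weight $w$ the following are equivalent.
\begin{itemize}
\item[(a)] $w_i=O(i^k)$ for some $k$.
\item[(b)] For every split-exact, $M_2$-stable functor $E$ and every locally convex algebra $A$, the maps $j\circ\ev_0$ and $j\circ\ev_1$ induce the same map $E(A[0,1])\to E(A\hot\cK_w)$.
\item[(c)] The assertion of (b) holds for $E=K_0$ and $A=\Omega$.
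\end{itemize}
Moreover, (c) is false with $\cK$ in place of $\cK_w$.
\end{theorem}

\begin{proof}
Assume (a). To prove (b) we may suppose that $\cK_w=\cK_k$. Replacing $E$ by $E(A\hot\,\cdot\,)$, we may also suppose that $A=\Cz$.

Let $C_d=C^\infty([0,1]^d)$, and let $I_d$ be the ideal of functions vanishing on the diagonal $t_1=\dots=t_d$. Restriction to the diagonal splits, so $E(I_d)\subset E(C_d)$. Let $I_d'$ be the ideal of functions all of whose derivatives of order less than $2k+2$ vanish on the diagonal. The filtration by order of vanishing has square-zero quotients, and the terms of the Taylor expansion in the $t_i-t_1$ give continuous linear sections. So Proposition \ref{nil} applies to $I_d'\subset I_d$.

Define $\pi_a:C_1\to C_2$ and $\pi_{ab}:C_2\to C_3$ by $(\pi_af)(t)=f(t_a)$ and $(\pi_{ab}f)(t)=f(t_a,t_b)$. Write $\Delta=\pi_{13*}-\pi_{12*}-\pi_{23*}$. Let $\xi\in E(C_1)$; since $\Cz[0,1]\subset C_1$, it suffices to treat such classes. Then
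$$\zeta=\pi_{2*}\xi-\pi_{1*}\xi\in E(I_2),\qquad\Delta\zeta=0\in E(I_3).$$
The element $\lambda(\zeta)\in E(I_2'\hot\cK_{2k})$ lifts $j_*\zeta$. Hence $\Delta\lambda(\zeta)$ dies in $E(I_3\hot\cK_{2k})$. By the first identity of Proposition \ref{nil}, it is killed by one more stabilization. So, with $E'=E(\,\cdot\,\hot\cK_{2k}\hot\cK_{2k})$, the element $\zeta'=j_*\lambda(\zeta)\in E'(I_2')$ lifts $j_*j_*\zeta$ and satisfies $\Delta\zeta'=0$ in $E'(I_3')$.

Number the dyadic intervals $[a_i,b_i]$ so that the first is $[0,1]$ and the left and right halves of the $i$-th have the numbers $2i$ and $2i+1$. Then $b_i-a_i\le2/i$. By Taylor's formula,
$$\Phi(f)=\diag\big(f(a_i,b_{2i},b_i)\big)_{i\in\Nz}$$
defines a continuous homomorphism $\Phi:I_3'\to\cK_k$. On $I_2'$ we have the orthogonal decomposition
$$\Phi\pi_{13}=j\circ\ev_{(0,1)}+\Ad S_0\circ\Phi\pi_{12}+\Ad S_1\circ\Phi\pi_{23}.$$
Lemma \ref{basic}(a),(b) gives $E'(j\circ\ev_{(0,1)})\zeta'=E'(\Phi)\Delta\zeta'=0$. The left side is the image of $\ev_{1*}\xi-\ev_{0*}\xi\in E(\Cz)$ under $1\mapsto e\otimes e\otimes e$. Applying $\mu$ twice proves (b).

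Clearly (b) implies (c). Now let $B$ be $\cK$, or $\cK_w$ for a weight violating (a), and suppose that (c) holds for $B$. Let $\partial$ denote the boundary maps of the extensions
\begin{equation}\label{loop}
0\to\Omega\hot D\to t\Cz[t]\hot D\xrightarrow{\ \ev_1\ }D\to0 .
\end{equation}
For $D=\Cz[0,1]$ the unit $1+\rho\in D^+$ gives a class $\partial[1+\rho]\in K_0(\Omega[0,1])$. Its two images in $K_0(\Omega\hot B)$ are $0$ and $\partial[1+e]$. So $\partial[1+e]=0$, and there is an invertible element $1+a(t)$ with $a\in tM_n(B)[t]$ and $a(1)=e\oplus0$. Its Fredholm determinant is an entire function without zeros, so $\det(1+a(z))=\exp h(z)$ with $h$ entire. The determinant is $1$ at $z=0$ and $2$ at $z=1$.

Let $d$ be the degree of $a$, and let $|z|\le N^2$. Deleting all but the first $N$ rows in each entry of $a(z)$ gives an operator of rank at most $nN$. The error in trace norm is $O(N^{2d}/w_N)$; for $B=\cK$ we may take $w_N=N^{2d}$ here. In both cases the error is bounded along an infinite sequence of $N$. In terms of singular values, we get along this sequence
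$$\operatorname{Re}h(z)\le\sum_i\log\big(1+s_i(a(z))\big)=O(N\log N)=o(N^2).$$
By the Borel--Carath\'eodory inequality $h$ is constant. This is a contradiction.
\end{proof}

\begin{corollary}\label{ideal}
\begin{itemize}
\item[(a)] A split-exact, $M_2$-stable functor that is weakly $\cK_k$-stable for some $k$ is diffotopy invariant. This applies in particular if it is weakly $\cJ$-stable for an arbitrary Banach ideal $\cJ$.
\item[(b)] Let $D$ be $\cK_k$ or a Banach ideal. Then $E(\,\cdot\,\hot D)$ is diffotopy invariant and $\cK$-stable, and $K_0(A\hot D)\cong\kk_0(\Cz,A\hot D)$ for every $A$.
\item[(c)] The functor $K_0(\,\cdot\,\hot\cK)$ is split-exact, $M_2$-stable and $\cK$-stable, but it is not diffotopy invariant.
\end{itemize}
\end{corollary}

\begin{proof}
Combine the theorem with Lemma \ref{basic}(d) and Corollary \ref{const}.
\end{proof}

For Banach ideals, the isomorphism in (b) is the result \eqref{eqCT} of \cite{CT} and \cite{CoT}.

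\section{$K_0$ of a stabilized Fr\'echet algebra}

\subsection{The comparison theorem}

\begin{theorem}\label{frechet}
Let $A$ be a Fr\'echet algebra and $1\le p<\infty$. Then all four maps in the diagram
$$\begin{CD}
K_0(A\hot\cK)@>>>K_0(A\hot\cL_p)\\
@VVV@VVV\\
\kk_0(\Cz,A)@>>>kk_0^{\cL_p}(\Cz,A)
\end{CD}$$
are isomorphisms. In particular $K_0(\,\cdot\,\hot\cK)$ is diffotopy invariant on Fr\'echet algebras.
\end{theorem}

The proof is given in Section \ref{fproof}. The main point is the upper arrow for $p=1$. Elements close to $1$ need not be invertible, so the usual density argument is not available.

\subsection{Operators of order zero}

Let $A$ be a unital Fr\'echet algebra. Choose increasing seminorms $|\cdot|_l$ defining its topology, with $|ab|_l\le|a|_{l+1}|b|_{l+1}$. Put
$$L=L(H)=A\hot\cL_1(H),\qquad D=A\hot\cK .$$
We call the elements of $A\hot H$ \emph{columns} and those of $A\hot H^*$ \emph{rows}. The projective seminorms on columns, rows and $L$ are again denoted by $|\cdot|_l$. They satisfy the same inequality for all products that are defined. An element of $L$ is the limit of its finite corners, so it is determined by its matrix entries. The subalgebra $D\subset L$ consists of the rapidly decreasing matrices.

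Let $L_0=L_0(H)$ be the set of all countable sums $\sum_i\lambda_ix_iy_i$, where $(x_i)$ and $(y_i)$ are bounded families of columns and rows, $\lambda_i\geq0$, and $\sum\lambda_i^q<\infty$ for every $q>0$. This is an ideal of $L$. After reindexing, $(\lambda_i)$ is a rapidly decreasing sequence.

\begin{lemma}\label{morita}
We have $D\subset L_0$, and $K_0(D)\to K_0(L_0)$ is bijective.
\end{lemma}

\begin{proof}
Countably many rapidly decreasing scalar sequences are always dominated, up to constants, by a single positive one. Hence every rapidly decreasing sequence in a Fr\'echet space is a rapidly decreasing scalar sequence times a bounded sequence. Likewise, given finitely many $d\in D$, there is a positive rapidly decreasing $(\lambda_i)$ with $|d_{ih}|_l=O(\lambda_i^2\lambda_h^2)$ for every $l$. So each finite subset of $D$ lies in $p_0Dp_0$ for some diagonal $p_0\in\cK$.

Call $(p,q)\in L\times L$ a \emph{frame} if the columns $p\ve_i$ and the rows $\ve_i^*q$ are rapidly decreasing. Then $p,q\in L_0$ and $c=qp\in D$, and $pDq$ is a subalgebra of $L_0$. In particular $D\subset L_0$. The \emph{join} of two frames $(p_0,q_0)$ and $(p_1,q_1)$ is the frame
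$$(p,q)=(p_0S_0^*+p_1S_1^*,\;S_0q_0+S_1q_1).$$
It satisfies $p_hdq_h=p(S_hdS_h^*)q$, so the algebras $pDq$ form a directed family. Their union is $L_0$, because
$$\sum\lambda_ix_iy_i=\Big(\sum\lambda_i^{1/3}x_i\ve_i^*\Big)\diag(\lambda_i^{1/3})\Big(\sum\lambda_i^{1/3}\ve_iy_i\Big).$$

Let $D_c$ be $D$ with the product $d*d'=dcd'$. Then $\varphi(d)=pdq$ is a surjective homomorphism $D_c\to pDq$. Its kernel has cube zero, since $d*z*d'=dq\,\varphi(z)\,pd'$. Thus $K_0(D_c)\cong K_0(pDq)$.

Suppose that $W_1V_1=W_2V_2=c$ and that all $V_hDW_{h'}$ lie in an algebra $B$. Then the two homomorphisms $d\mapsto V_hdW_h$ induce the same map $K_0(D_c)\to K_0(B)$. Indeed, they are the diagonal corners of the homomorphism $(d_{hh'})\mapsto(V_hd_{hh'}W_{h'})$ from $M_2(D_c)$ to $M_2(B)$. Apply this with $B=L_0$ to the pairs $(V,W)=(p,q)$ and $(1,c)$. The second homomorphism takes values in $D$, so $K_0(D)\to K_0(L_0)$ is surjective.

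Now let $x\in K_0(D)$ die in $K_0(L_0)$. Choose a frame $(p_0,p_0)$ with $p_0\in\cK$, and a class $y\in K_0(D_{c_0})$ with $c_0=p_0^2$, such that $x$ is the image of $y$ under $d\mapsto p_0dp_0$. Then $y$ dies in $K_0(pDq)$, where $(p,q)$ is the join of $(p_0,p_0)$ with a suitable frame. Hence $y$ is killed by $\Ad S_0:D_{c_0}\to D_c$, and therefore by the homomorphism $d\mapsto S_0dS_0^*c$ from $D_{c_0}$ to $D$. The previous paragraph, with $c_0$ in place of $c$, with $B=D$ and with the pairs $(p_0,p_0)$ and $(S_0,S_0^*c)$, gives $x=0$.
\end{proof}

The following is a version with coefficients of Grothendieck's theorem that products of nuclear operators have small order \cite{Gr}.

\begin{lemma}\label{power}
Let $s\geq2$ be an integer. For every $a\in L$ one can write $a^{4s+2}=\sum_{i\geq1}i^{-s}x_iy_i$ with bounded sequences of columns and rows. Given $l$ and $\delta>0$, one can in addition achieve $|x_i|_l,|y_i|_l\le\delta$ if $a$ is close enough to $0$.
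\end{lemma}

\begin{proof}
By the description of projective tensor products of Fr\'echet spaces \cite[Theorems 45.1 and 45.2]{Tr} and the Schmidt decomposition,
$$a=\sum_i\lambda_i\,a_i\otimes\xi_i\eta_i^*,\qquad\lambda_i>0,\quad\sum\lambda_i\le1,$$
with unit vectors $\xi_i,\eta_i$ and a bounded sequence $(a_i)$. Put $M_l=\sup_i|a_i|_l$. For one prescribed $l'$ we can make $M_{l'}$ as small as we wish, provided $a$ is close enough to $0$.

The positive operator $T=\sum\lambda_i\xi_i\xi_i^*$ has trace at most $1$. So for $n\geq0$ its spectral projection $P_n$ for the interval $(2^{-n-1},2^{-n}]$ has rank at most $2^{n+1}$. Every $\xi_i$ is orthogonal to $\ker T$, hence $a^2=\sum_naP_na$. By the Cauchy--Schwarz inequality,
$$\sum_h\lambda_h|\eta_i^*P_n\xi_h|\le(\eta_i^*P_nTP_n\eta_i)^{1/2}\le2^{-n/2},$$
and thus $|aP_na|_l\le2^{-n/2}M_{l+1}^2$. The tails $t_n=\sum_{h\geq n}aP_ha$ obey the same bound up to a factor $4$. With $m=2s+1$ we have
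$$a^{2m}=\sum_{n\geq0}(t_n^m-t_{n+1}^m)=\sum_{n\geq0}\sum_{r=0}^{m-1}t_{n+1}^r\,aP_na\,t_n^{m-1-r}.$$
Split $P_n$ into rank one projections $\zeta\zeta^*$. Then level $n$ contributes at most $m2^{n+1}$ terms $2^{-ns}xy$, where
$$x=(2^{n/2}t_{n+1})^ra\zeta,\qquad y=\zeta^*a(2^{n/2}t_n)^{m-1-r}.$$
The numbers $|x|_l$ and $|y|_l$ are bounded by constants times positive powers of $M_{l'}$, where $l'$ depends only on $l$ and $m$. Enumerate the terms by increasing $n$. A term of level $n$ gets an index $i\le m2^{n+2}$, so $2^{-ns}\le(4m)^si^{-s}$. Both assertions follow.
\end{proof}

We identify $a\in L(H)$ with $a\otimes e\in L(H\otimes H)$. The first factor $H$ may be replaced by any separable Hilbert space.

\begin{lemma}\label{factor}
For each $l\geq2$ there is a map $v_l$ from $L(H)$ to the invertible elements of $1+L(H\otimes H)$ such that $v_l(a)^{\pm1}\to1$ as $a\to0$, and
$$1+a=v_l(a)\Big(1+\sum_{i\geq1}i^{-l}x_iy_i\Big)$$
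with bounded sequences of columns and rows. If $a$ is close enough to $0$, one can achieve $|x_i|_l,|y_i|_l\le2^{-l}$.
\end{lemma}

\begin{proof}
Let $m=4l+2$ and $B=\cK_{2l}$. Since $K_0(t\Cz[t])=0$, Proposition \ref{nil} shows that $j_*:K_0(t^m\Cz[t])\to K_0(t^mB[t])$ is zero. The unit $1+te$ of $(tB[t]/t^mB[t])^+$ is the image of the unit $1+t$ of $\Cz[t]/(t^m)$. So it has boundary zero, and it lifts after stabilization. There is an isomorphism $M_n(B)\cong B$ taking $e\oplus0$ to $e$. Hence there is an invertible $g\in1+tB[t]$, with polynomial inverse, such that
$$g(t)^{-1}(1+te)=1+\sum_{h\geq m}t^hg_h,\qquad g_h\in B,$$
where the sum is finite. Let $v_l(a)$ be the image of $g$ under the homomorphism $t^hb\mapsto a^h\otimes b$.

By Lemma \ref{power}, each $a^h$ with $h\geq m$ has the form $\sum_ii^{-l}x_iy_i$. Also $g_h=\sum_nn^{-2l}\ve_n\zeta_n^*$ with bounded vectors $\zeta_n$. Thus
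$$a^h\otimes g_h=\sum_{i,n}(in^2)^{-l}(x_i\otimes\ve_n)(y_i\otimes\zeta_n^*).$$
Reindex by $\nu(i,n)\le2in^2$ and interleave the finitely many series. This changes the columns only by scalars that are bounded independently of $a$. The last assertion follows from that of Lemma \ref{power}.
\end{proof}

\begin{proposition}\label{lift}
For every $a\in L$ there is an invertible $u\in1+M_2(L)$ congruent to $(1+a)\oplus1$ modulo $M_2(L_0)$.
\end{proposition}

\begin{proof}
Let $H_\infty$ be the completed union of the spaces $H^{\otimes l}$ under the embeddings $\xi\mapsto\xi\otimes\ve_1$. We work in $L(H_\infty)$, into which the algebras $L(H^{\otimes l})$ embed isometrically for each seminorm.

Put $a_2=a$. Given $a_l\in L(H^{\otimes(l-1)})$, put $u_l=v_2(a_2)\cdots v_l(a_l)$ and split the series in Lemma \ref{factor} into a partial sum and a tail:
$$1+a_l=v_l(a_l)(1+f_l+a_{l+1}),\qquad f_l=\sum_{i\le N_l}i^{-l}x_{li}y_{li}.$$
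The tail $a_{l+1}$ tends to $0$ as $N_l\to\infty$. We choose $N_l$ so large that the last assertion of Lemma \ref{factor}, for the index $l+1$, applies to $a_{l+1}$, and that
$$|a_{l+1}|_l\le2^{-l},\qquad|u_{l+1}^{\pm1}-u_l^{\pm1}|_l\le2^{-l}.$$
Then $u_l$ and $u_l^{-1}$ both converge, so $u=\lim u_l$ is invertible. By induction $1+a=u_l(1+a_{l+1})+\sum_{h\le l}u_hf_h$. In the limit,
$$1+a-u=\sum_{l\geq2}\sum_{i\le N_l}(2i)^{-l}\,(2^lu_lx_{li})\,y_{li}.$$
Each $l$ contributes finitely many terms, and $|x_{li}|_l,|y_{li}|_l\le2^{-l}$ for $l\geq3$. Hence the columns and rows in this sum form bounded families, and the coefficients are $q$-summable for every $q>0$. So $1+a-u\in L_0(H_\infty)$. Finally identify $H_\infty=H\oplus H^\perp$ with $H\oplus H$.
\end{proof}

\subsection{Proof of the comparison theorem}\label{fproof}

\begin{proof}
First let $A$ be unital, and put $B=L/L_0$. By Proposition \ref{lift} every element of $1+B$ is invertible, so $B^+$ is a local ring. Therefore $K_0(B)=0$, and $K_1(B^+)$ is generated by units. By the same proposition, $K_1(L^+)\to K_1(B^+)$ is surjective. The exact sequence gives $K_0(L_0)\cong K_0(L)$, and with Lemma \ref{morita} we obtain
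$$K_0(A\hot\cK)\cong K_0(A\hot\cL_1).$$
By split exactness this holds for all Fr\'echet algebras, in particular for $\Sigma^{2r}A$.

These isomorphisms commute with multiplication by $\beta$, which is bijective on the right side by Corollaries \ref{const} and \ref{ideal}. So all maps in the system defining $F(A)$ are bijective. By Theorem \ref{main} the left vertical arrow of the diagram is an isomorphism. The right one is an isomorphism by Corollary \ref{ideal}(b). This proves the theorem for $p=1$. The general case follows because $kk^{\cL_1}\to kk^{\cL_p}$ is an isomorphism \cite[2.3.5]{CT}.
\end{proof}

\section{Chern numbers of polynomial idempotents}

\subsection{A vanishing theorem}

The tensor power $\Omega^n$ consists of the polynomials on $\Cz^n$ that vanish on the hyperplanes $z_i=0$ and $z_i=1$. The substitution $t\mapsto\rho$ maps the extension \eqref{loop} to the cone extension. Both middle terms are contractible, so the induced homomorphism $\Omega^n\to\Sigma^n$ is invertible in $\kk$.

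\begin{theorem}\label{vanish}
Let $m,n\geq0$ and $m+n=2k$. The map
$$K_0(\Sigma^m\Omega^n\hot\cK)\to K_0(\Sigma^{m+n}\hot\cK)=\Zz$$
is surjective if $n\le m$, and it is zero if $n>m$.
\end{theorem}

\begin{corollary}\label{sharp}
\begin{itemize}
\item[(a)] The map $K_0(\Omega\hot\cK)\to\kk_0(\Cz,\Omega)$ is not injective.
\item[(b)] For $A=\Omega^{2n}$ and $r<n$, the map $K_0(\Sigma^{2r}A\hot\cK)\to\kk_0(\Cz,A)=\Zz$ is zero.
\item[(c)] For $A=\prod_{n\geq1}\Omega^{2n}$ and every Banach ideal $\cJ$, the map $\kk_0(\Cz,A)\to kk_0^{\cJ}(\Cz,A)=K_0(A\hot\cJ)$ is not surjective. In particular $\Cz\to\cJ$ is not invertible in $\kk$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) The target is zero by Corollary \ref{coeff}. The class $\partial[1+e]$ is nonzero by the proof of Theorem \ref{inv}.

(b) This follows from Theorem \ref{vanish} by naturality with respect to $\Omega^{2n}\to\Sigma^{2n}$.

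(c) By Theorem \ref{main}, every class in $\kk_0(\Cz,A)$ comes from some $K_0(\Sigma^{2r}A\hot\cK)$. By (b), its projections to the factors with $n>r$ vanish. On the other hand $K_0(\Omega^{2n}\hot\cJ)\cong K_0(\cJ)\neq0$ by Corollary \ref{ideal}(b). As $M_q(\cJ)\cong\cJ$, some nonzero class in this group is given by an idempotent in $M_2((\Omega^{2n}\hot\cJ)^+)$ with scalar part $1\oplus0$. Since $A\hot\cJ=\prod_n(\Omega^{2n}\hot\cJ)$, these idempotents define a class in $K_0(A\hot\cJ)$ all of whose projections are nonzero.
\end{proof}

\subsection{Proof of the vanishing theorem}

For $D=\Sigma$, the boundary of $\exp(2\pi i\rho)$ in \eqref{loop} is a class in $K_0(\Sigma\Omega)$. By naturality of $\partial$ it maps to a generator of $K_0(\Sigma^2)$. Products of this class and $\beta$ prove surjectivity for $n\le m$.

From now on let $n>m$, so that $n>k$. A class in $K_0(\Sigma^m\Omega^n\hot\cK)$ has the form $[f]-[f_0]$, where $f_0\in M_q(\Cz)$ is a diagonal projection and $f(z,x)$ is an idempotent operator on $H^q$, for $z\in\Cz^n$ and $x\in[0,1]^m$. The difference $f-f_0$ is a polynomial in $z$ with coefficients in $M_q(\Sigma^m\cK)$. It vanishes when some $z_i$ or $x_i$ is $0$ or $1$. For any bounded operator $g$ put
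$$\Pi(g)=gg^*\big(1+(g-g^*)(g-g^*)^*\big)^{-1}.$$
By Kaplansky's formula, $p=\Pi(f)$ is the orthogonal projection onto the range of $f$. The function $p-f_0$ is smooth with values in the trace class. The integer we must compute is the Chern number of $p$, which is a nonzero constant times the integral over $[0,1]^n\times[0,1]^m$ of the closed form
$$\omega=\Tr\big(p\,(dp)^{2k}\big).$$

For $R\geq4$ let $U_R$ be the set of $(z,x)$ with $|\operatorname{Re}z_i|,|\operatorname{Im}z_i|\le R$. For each $i$ let $u_i$ be one of $\operatorname{Re}z_i$ and $\operatorname{Im}z_i$, and let $v_i$ be the other. For each of these $2^n$ choices put
$$W=\omega(\partial_{u_1},\dots,\partial_{u_n},\partial_{x_1},\dots,\partial_{x_m}).$$

\begin{lemma}\label{est}
\begin{itemize}
\item[(a)] $\omega(\partial_{\bar z_1},\dots,\partial_{\bar z_n},\partial_{x_1},\dots,\partial_{x_m})=0$.
\item[(b)] There is $c>0$ such that $W=O(R^c)$ on $U_R$.
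\item[(c)] Uniformly in $v\in[-R,R]^n$, we have $\int_{[-R,R]^n\times[0,1]^m}|W|\,du\,dx=O(R^{1/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $pf=f$ and $fp=p$, and $f$ is holomorphic in $z$. Hence $(\partial_{\bar z_i}p)f=0$, and so $(\partial_{\bar z_i}p)p=0$. Every first derivative of $p$ is off-diagonal with respect to $p$. So in a product of $p$ with $2k$ such derivatives, the factors act alternately on the range and on the kernel of $p$. If the product is nonzero, at most $k$ of the derivatives are antiholomorphic. But $n>k$.

(b) The operator inverted in $\Pi$ is at least $1$. So the first derivatives of $p$ grow at most polynomially in trace norm.

(c) Let $N=\lceil R^{1/(12k+2)}\rceil$. Cut each coefficient of $f-f_0$ down to its $N\times N$ corners, and truncate its Chebyshev expansion in $x$ at degree $N$. Call the resulting function $f'$; it need not be idempotent. The coefficients are smooth with values in $M_q(\cK)$, so the errors in $C^1([0,1]^m,\cL_1)$ decrease faster than any power of $N$. Hence $f-f'$ and its first derivatives are $O(R^{-M})$ in trace norm on $U_R$, for every $M$. Put $p'=\Pi(f')$. As the inverses involved have norm at most $1$, the same estimate holds for $p-p'$. It therefore holds for $W-W'$, where $W'$ is formed from $\Tr(p'(dp')^{2k})$. So it suffices to prove (c) for $W'$.

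For large $R$ we have $\|p'\|\le2$ on $U_R$. Outside a block of size $qN$, the matrix $p'$ is constant. By Cramer's rule, the real and imaginary parts of its entries are quotients of real polynomials in $(u,v,x)$ of degree $O(N^2)$, with positive denominator. Thus $|W'|$ is bounded by a sum of $O(N^{2k+1})$ terms
$$2\,\Big|\det\frac{\partial(r_1,\dots,r_{2k})}{\partial(u,x)}\Big|,$$
where the $r_i$ are such rational functions with values in $[-2,2]$. Fix $v$. By B\'ezout's theorem, each system $r_1=y_1,\dots,r_{2k}=y_{2k}$ has $O(N^{4k})$ nondegenerate solutions. By the area formula, the integral of each term is $O(N^{4k})$. The total is $O(N^{6k+1})=O(R^{1/2})$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{vanish}]
Let $\chi$ be a smooth function on $\Cz$, equal to $1$ for $|z|\le\frac12$ and to $0$ for $|z|\geq1$. The function $\log(1-1/z)$ is holomorphic on $\Cz\setminus[0,1]$. It is $O(1/|z|)$ at infinity and jumps by $2\pi i$ across the slit. Off the slit define
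$$\theta=d\big(\chi(z/R)\log(1-1/z)\big)=\phi\,dz+\psi\,d\bar z .$$
The functions $\phi$ and $\psi$ vanish for $|z|\geq R$. With $C$ independent of $R$,
$$|\phi|\le C\Big(\frac1{|z|}+\frac1{|z-1|}\Big),\qquad|\psi|\le\frac C{R^2}.$$
By Stokes' theorem, $\int_\Cz\theta\wedge\alpha=2\pi i\int_0^1\alpha$ for every closed smooth $1$-form $\alpha$ on $\Cz$.

Integrate $\omega$ over $x\in[0,1]^m$. In each complex variable except $z_i$, integrate it either over $[0,1]$ or against $\theta$. Both operations are compactly supported currents whose boundary is a multiple of $\delta_1-\delta_0$. Moreover, $\omega$ pulls back to zero wherever a coordinate is $0$ or $1$. So the result is a closed smooth $1$-form in $z_i$. Replacing the intervals by $\theta$ one at a time, we get
\begin{equation}\label{stokes}
\pm(2\pi i)^n\int_{[0,1]^{n+m}}\omega=\int_{\Cz^n\times[0,1]^m}\theta(z_1)\wedge\dots\wedge\theta(z_n)\wedge\omega .
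\end{equation}

Expand the right side. The term with $n$ factors $\phi\,dz$ vanishes by Lemma \ref{est}(a). What remains is a fixed linear combination of integrals
$$\int h_1(z_1)\cdots h_n(z_n)\,W\,du\,dv\,dx,$$
where each $h_i$ is $\phi$ or $\psi$, and at least one is $\psi$.

Let $\phi'$ be equal to $0$ on the discs of radius $R^{-c-1}$ around $0$ and $1$, and to $\phi$ elsewhere. The $L^1$-norms of $\phi-\phi'$, $\phi$ and $\psi$ are $O(R^{-c-1})$, $O(\log R)$ and $O(1)$; for the second we use that $\phi=O(|z|^{-2})$ for $|z|\geq2$. By Lemma \ref{est}(b), replacing $\phi$ by $\phi'$ changes each integral by $O(R^{-1}\log^nR)$. In one complex variable, with real coordinates $u,v$ in either order, the bounds on $\phi$ and $\psi$ give
$$\int\sup_u|\phi'|\,dv=O(\log R),\qquad\int\sup_u|\psi|\,dv=O(R^{-1}).$$
Now integrate first over $(u,x)$, using Lemma \ref{est}(c), and then over $v$. Each integral is $O(R^{-1/2}\log^nR)$. The left side of \eqref{stokes} does not depend on $R$, so it is zero.
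\end{proof}

\end{document}
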